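# MINIMAL RISK HULLS AND SHARP ORACLE INEQUALITIES FOR REGULARIZATION BY PROJECTIONS

Claude

*Autonomous unpublished manuscript*

We consider regularization by projections of a linear inverse problem in Gaussian white noise, with an arbitrary sequence of singular values. We show that an average of penalized projection estimators satisfies the risk hull inequality of Cavalier and Golubev with leading constant one, at the critical penalty level $\alpha=0$, and with an absolute constant in the remainder. This level cannot be lowered, and in general no choice of a single bandwidth attains it. We also characterize, up to factors $1\pm\epsilon$, the remainders that any estimator can achieve. The minimal hull turns out to be the maximum, rather than the sum, of the variance and the deviation term.

**1. Introduction and main results.** Suppose that a function is to be recovered from its image under a known compact operator, observed in Gaussian white noise. In the singular basis of the operator the data take the form

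$$y_k=\theta_k+\sigma_k\xi_k,\qquad k=1,2,\ldots,\qquad 0<\sigma_1\le\sigma_2\le\cdots,\tag{1.1}$$

where $\theta\in\ell_2$ is unknown and the $\xi_k$ are i.i.d. $\mathcal N(0,1)$. The ordering of the $\sigma_k$ is that of the singular values, and we assume nothing else about them. Put

$$s_k=\sigma_k^2,\qquad V_N=\sum_{k\le N}s_k,\qquad B_N=\sum_{k>N}\theta_k^2,\qquad L_N=\log(es_N/s_1).$$

The projection estimator $\tilde\theta_k(N)=y_k\mathbf 1(k\le N)$ has risk $R(\theta,N)=B_N+V_N$. Its bandwidth is commonly chosen by penalized empirical risk,

$$\hat N=\arg\min_{N\ge1}\Big\{-\sum_{k\le N}y_k^2+V_N+\operatorname{pen}(N)\Big\}.\tag{1.2}$$

Unbiased risk estimation [7] takes $\operatorname{pen}(N)=V_N$. Cavalier and Golubev [6] observed that this rule is unstable in ill-posed problems. Their risk hull minimization (RHM) uses $\operatorname{pen}(N)=V_N+(1+\alpha)U_0(N)$, where

$$U_0(N)=\inf\{t>0:\mathbf E\,\eta_N\mathbf 1(\eta_N\ge t)\le s_1\},\qquad \eta_N=\sum_{k\le N}s_k(\xi_k^2-1).$$

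For $\sigma_k$ of polynomial growth of degree $\beta$, $\alpha>1$ and small $\gamma>0$, they proved

$$\mathbf E_\theta\|\tilde\theta(\hat N)-\theta\|^2\le(1+\gamma)\inf_N\{R(\theta,N)+(1+\alpha)U_0(N)\}+C_*s_1\Big(\frac1{\gamma^{4\beta+1}}+\frac1{\alpha-1}\Big),\tag{1.3}$$

with $C_*$ depending on $\beta$. They also raised the problem of finding the smallest hull that can be minimized from the data.

Golubev [10] treated exponentially growing $\sigma_k$ and showed that a logarithmic loss is unavoidable there. The closest result to ours is his later inequality [11], which covers every spectrum, all ordered smoothers and every $\alpha>0$, with a Chernoff-type analogue of $U_0$. It bounds the risk by the penalized oracle risk $r$ times a factor $1+O(\log^{-1/4}(r/s_1))$, and the bound diverges as $\alpha\to0$.

Leading constant one has been obtained by aggregation. In the direct problem $\sigma_k\equiv\sigma_1$, Bellec and Yang [2] achieve the remainder $Cs_1$. For unequal variances, the remainders in [1, 9] grow with the size of the aggregated family.

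Our first result gives (1.3) with $\gamma=0$ and $\alpha=0$, without any growth condition. It concerns an average of projection estimators, defined in (2.1).

THEOREM 1. *There is an absolute constant $C$ such that, in every model (1.1), an estimator $\hat\theta$ of the form (2.1) satisfies, for all $\theta\in\ell_2$,*

$$\mathbf E_\theta\|\hat\theta-\theta\|^2\le\inf_N\big\{R(\theta,N)+\min[U_0(N),\,Cs_NL_N]\big\}+Cs_1.\tag{1.4}$$

For exponential spectra, no estimator satisfies (1.4) with $(1-\epsilon)U_0$ in place of $U_0$ (Section 3), and no single bandwidth satisfies (1.4) itself (Proposition 1).

For a given spectrum one may still ask for the best remainder. Say that an estimator *attains* a nonnegative sequence $\Delta$ if

$$\mathbf E_\theta\|\hat\theta-\theta\|^2\le\inf_{N\ge1}\{R(\theta,N)+\Delta_N\}\qquad\text{for all }\theta\in\ell_2 .$$

For $0\le K<N$ and $L\ge0$ define the Chernoff quantile of $\eta_N-\eta_K$,

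$$Q_{K,N}(L)=\inf_{0<\lambda<1/(2s_N)}\frac{\psi_{K,N}(\lambda)+L}{\lambda},\qquad \psi_{K,N}(\lambda)=-\sum_{K<k\le N}\Big[\lambda s_k+\tfrac12\log(1-2\lambda s_k)\Big].$$

Consider the condition

$$V_N-V_K+\Delta_N\ge\varkappa\,Q_{K,N}\big(\log_+(s_N/\Delta_K)\big)\qquad\text{for all }1\le K<N.\tag{1.5}$$

THEOREM 2. *Let $\epsilon\in(0,1)$ and $A=C\epsilon^{-5}$, where $C$ is a sufficiently large absolute constant. Suppose that $\Delta_N\ge As_N$ for all $N$.*

(a) *If (1.5) holds with $\varkappa=1+\epsilon$, then an estimator of the form (2.1) attains $\Delta$.*

(b) *If some estimator attains $\Delta$, then (1.5) holds with $\varkappa=1-\epsilon$.*

The restriction on $\Delta$ is mild, since every attainable sequence satisfies $\Delta_{N-1}+\Delta_N\ge s_N/56$ (Corollary 1).

The last theorem returns to the rule (1.2) and identifies the minimal hull to first order. Let

$$M_N=\max\{V_N,\,U_0(N)\}.$$

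THEOREM 3. (a) *Let $\alpha,\gamma\in(0,1]$, and let $\hat N$ be given by (1.2) with $\operatorname{pen}(N)=(1+\alpha)M_N$. Then*

$$\mathbf E_\theta\|\tilde\theta(\hat N)-\theta\|^2\le(1+\gamma)\inf_N\{B_N+(1+\alpha)M_N\}+C(\alpha,\gamma)s_1,$$

*where $C(\alpha,\gamma)$ does not depend on the spectrum.*

(b) *Every estimator with finite risk at $\theta=0$ satisfies*

$$\liminf_{N\to\infty}\ \frac1{M_N}\sup_{\theta:\,B_N=0}\mathbf E_\theta\|\hat\theta-\theta\|^2\ge1.$$

Thus the sum $V_N+U_0(N)$ in (1.3) can be replaced by the maximum, and by nothing asymptotically smaller. In particular, bounds of the form $(1+\gamma)\inf_NR(\theta,N)+\mathrm{const}$ are achievable for every $\gamma>0$ if and only if $\limsup U_0(N)/V_N\le1$.

Section 2 describes the method, Section 3 treats three families of spectra, and Section 4 contains the proofs.

**2. The averaged RHM method.**

2.1. *A heuristic motivation.* Take one block of coordinates, and let $Y$, $T$ and $X$ be the squared norms of the data, the signal and the noise in it. A penalized rule keeps the block when $Y$ exceeds a threshold $G$. Compared with discarding the block, it then loses $X-T$. A moderate signal can help the noise over the threshold, and this is what forces large penalties.

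Now multiply the block by the Stein weight $h=(1-G/Y)_+$ instead. The same difference of losses becomes exactly $h(X-T-G)$. It is positive only if the noise alone exceeds $G$, and even then the small factor $h$ damps it.

The maximum in Theorem 3 has a simple explanation as well. A signal of energy below $U_0(N)$ cannot be told from noise with the required confidence, so it is discarded, at a cost of at most $U_0(N)$. A stronger signal is kept, at the cost $V_N$. The two costs are never paid together.

2.2. *The estimator.* Given deterministic thresholds $G_N$, put $Y_N=\sum_{k\le N}y_k^2$. For $u\in(0,1]$ let $N(u)$ be the smallest minimizer of $G_N-uY_N$ over $N\ge1$. When $G_N=V_N+\operatorname{pen}(N)$, the bandwidth $N(1)$ is that of (1.2). We use

$$\hat\theta=\int_0^1\tilde\theta(n(u))\,du,\qquad n(u)=N(\max\{u,1/8\}).\tag{2.1}$$

All our thresholds satisfy

$$\liminf_{N\to\infty}\frac{G_N-V_N}{V_N+s_NL_N}>0,\tag{2.2}$$

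which ensures that the minimizers exist (Lemma 1).

Since $Y_N$ is almost surely strictly increasing, $n(u)$ is a nondecreasing step function. Let $n_0<\cdots<n_r$ be its values and $u_1\le\cdots\le u_r$ its jump points, and put $u_0=1/8$, $u_{r+1}=1$, $n_{r+1}=\infty$. By continuity,

$$n_j\text{ minimizes }G_N-uY_N\text{ at both }u=u_j\text{ and }u=u_{j+1}\qquad(0\le j\le r).\tag{2.3}$$

We have $\hat\theta_k=h_ky_k$, with $h_k=1$ for $k\le n_0$ and $h_k=1-u_j$ for $n_{j-1}<k\le n_j$. So (2.1) is a Stein rule on data-driven blocks.

Monotone shrinkage of this kind appears in [3, 13]. Penalized Stein rules on fixed blocks are due to [8], and Marteau [14] connected them with risk hulls. Our lower bounds use a change of measure in the spirit of [5].

2.3. *Selection versus averaging.* The averaging in (2.1) cannot be dispensed with.

PROPOSITION 1. *Suppose that $\tilde\theta(\hat N)$ attains $\Delta$, where $\hat N\ge1$ is any data-driven bandwidth.*

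(a) *If $\sigma_k\asymp k^\beta$ with $\beta\ge0$, then $\liminf\Delta_N/(s_N\sqrt{N\log N})>0$.*

(b) *If $s_k=e^{bk}$ with $b>0$, then $\liminf\Delta_N/U_0(N)\ge2$.*

**3. Examples.** Write $Q_N=Q_{0,N}(\log(s_N/s_1))$. Lemma 7 shows that $U_0(N)=Q_N+o(V_N+Q_N)$.

COROLLARY 1. *Every attainable sequence satisfies $\Delta_{N-1}+\Delta_N\ge s_N/56$ for $N\ge2$. Conversely, suppose that $\limsup Q_N/V_N<1$ and that $V_K/s_K\le C_0V_N/s_N$ for all $K\le N$. Then $\Delta_N=A's_N$ is attainable for some constant $A'$.*

*Polynomial spectra.* If $\sigma_k\asymp k^\beta$, then $Q_N=o(V_N)$ by (4.1), and the corollary gives

$$\mathbf E_\theta\|\hat\theta-\theta\|^2\le\inf_N\{R(\theta,N)+A'\sigma_N^2\}.$$

The optimal remainder therefore has order $N^{2\beta}$. By comparison, $U_0(N)$ has order $N^{2\beta+1/2}\sqrt{\log N}$ (see [6]), which Proposition 1(a) shows to be unavoidable for a single bandwidth.

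*Exponential spectra.* If $s_k=e^{bk}$, then $V_N=O(s_N)$ and $U_0(N)\sim Q_N\sim2s_NL_N$ by (4.1). Theorem 3(b) then rules out (1.4) with $(1-\epsilon)U_0$, whatever the additive constant.

*The transition.* Let $s_k=e^{b\sqrt k}$ and $n=2\sqrt N/b$. Then $\sum_{k\le N}(s_k/s_N)^j\sim n/j$ for each $j\ge1$, and $\log(s_N/s_1)\sim b^2n/2$. Expanding $\psi_{0,N}$ at $\lambda=z/(2s_N)$, and using the monotonicity of $\psi_{0,N}(\lambda)/\lambda$ to pass to the infimum, we get

$$\frac{Q_N}{V_N}\to\kappa(b)=\inf_{0<z<1}\frac1z\Big(b^2+\sum_{j\ge2}\frac{z^j}{j^2}\Big).$$

Hence $\kappa(b)<1$ exactly when $b<b_*$, where

$$b_*^2=\max_{0<z<1}\Big(z-\sum_{j\ge2}\frac{z^j}{j^2}\Big),\qquad b_*\approx0.725.$$

Below $b_*$, a remainder $O(s_N)$ is attainable. Above it, every attainable sequence has $\Delta_N\ge(\kappa(b)-1-o(1))V_N$. The hull $V_N+U_0(N)$ does not detect this transition, and at $b_*$ it is asymptotically twice the minimal one.

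We do not resolve the window between $\varkappa=1-\epsilon$ and $\varkappa=1+\epsilon$ in Theorem 2. Our absolute constants are not optimized, and we make no numerical claims.

**4. Proofs.**

4.1. *Notation and tail bounds.* For $I=(K,N]$, the subscript $I$ or $K,N$ denotes summation over $k\in I$ in

$$V=\sum s_k,\quad \Sigma=\sum s_k^2,\quad T=\sum\theta_k^2,\quad X=\sum s_k\xi_k^2,\quad Y=\sum y_k^2,\quad Z=\sum\theta_k\sigma_k\xi_k,\quad\eta=X-V.$$

Likewise $G_{K,N}=G_N-G_K$. A subscript on a bracket applies to each term in it, and $K=0$ is omitted. Each of $\sqrt X,\sqrt Y,\sqrt T$ is at most the sum of the other two. The letters $C,c$ denote positive absolute constants, and any dependence on parameters is shown by subscripts.

The power series of $\psi=\psi_{K,N}$ shows that $\psi(\lambda)/\lambda$ increases and that

$$\lambda^2\Sigma\le\psi(\lambda)\le\frac{\lambda^2s_NV}{1-2\lambda s_N}.$$

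Optimizing in $\lambda$, as in [12], gives

$$2\max\{\sqrt{\Sigma L},\,s_NL\}\le Q_{K,N}(L)\le2\sqrt{s_NVL}+2s_NL\le V/2+4s_NL.\tag{4.1}$$

Moreover $Q_{K,N}$ is concave and nondecreasing, $Q_{K,N}(0)=0$, and $Q_{K,N}\le Q_{0,N}$.

LEMMA 1. *Let $0<\delta\le1$. Let $I$ range over intervals with one common endpoint, including the empty one, on which $s_k\le s$. Then for $x\ge0$*

$$\mathbf P\{\sup_I(\pm\eta-\delta V)_I>x\}\le e^{-\delta x/(4s)},\qquad \mathbf P\{\sup_I(\pm Z-\delta T)_I>x\}\le e^{-2\delta x/s}.\tag{4.2}$$

*For every $\delta>0$ and $K\ge0$,*

$$\sum_{N>K}L_N^{-3/2}e^{-\delta V_{K,N}/s_N}\le C_\delta.\tag{4.3}$$

*Under (2.2), $G_N-Y_N\to\infty$ almost surely.*

PROOF. At $\lambda=\delta/(4s)$ we have $\log\mathbf Ee^{\pm\lambda\eta}\le\psi(\lambda)\le\lambda\delta V$. At $\lambda=2\delta/s$ we have $\log\mathbf Ee^{\pm\lambda Z}\le\lambda\delta T$. These bounds hold coordinatewise, so (4.2) is the maximal inequality for nonnegative supermartingales.

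Among the $N>K$ with $L_N\in[j,j+1)$, the $i$th one has $V_{K,N}\ge is_N/e$. Summing over $i$ and $j$ gives (4.3).

By (4.2), (4.3) and the Borel–Cantelli lemma, $\eta_N\le o(V_N+s_NL_N)$ almost surely. Since $\sqrt{Y_N}\le\sqrt{X_N}+\|\theta\|$, the same bound holds for $Y_N-V_N$. □

We use the Gaussian isoperimetric inequality [4] in the following form. If $F$ is $\sigma$-Lipschitz and $\mathbf P\{F(\xi)\le t\}\ge\Phi(z)$, then $\mathbf P\{F(\xi)\le t+\sigma v\}\ge\Phi(z+v)$ for all $v\ge0$. Here $\Phi$ is the standard normal distribution function.

LEMMA 2. *Let $0\le K<M\le N$, $t\in\mathbb R$ and $x\ge0$.*

(a) $\mathbf P\{\eta_{K,M}>t\}\le60\,\mathbf P\{\eta_N>t\}$.

(b) $\mathbf P\{\eta_{K,N}>t-x\}\le Ce^{x/s_N}\mathbf P\{\eta_{K,N}>t\}$.

(c) *If $\mathbf P\{\eta_{K,N}>t\}\le p\le1/2$, then*

$$\mathbf P\{\eta_{K,N}>t+V_{K,N}/4+x\}\le p\,e^{-c(V_{K,N}+x)/s_N}.$$

PROOF. (a) Any nonempty sum $\zeta$ of terms $s_k(\xi_k^2-1)$ has $\mathbf E\zeta^4\le15(\mathbf E\zeta^2)^2$. By Hölder's inequality $(\mathbf E|\zeta|)^2\ge\mathbf E\zeta^2/15$. Since $\mathbf E\zeta_+=\mathbf E|\zeta|/2$, the Cauchy–Schwarz inequality gives $\mathbf P\{\zeta>0\}\ge1/60$. Apply this to $\eta_N-\eta_{K,M}$, which is independent of $\eta_{K,M}$.

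(b) The $\chi_1^2$ density is log-convex, so its hazard rate decreases. Hence for $v\in\mathbb R$ and $w\ge0$,

$$\mathbf P\{\xi^2>v+w\}\ge\mathbf P\{\xi^2>v\}\,\mathbf P\{\xi^2>w\}\ge ce^{-w}\,\mathbf P\{\xi^2>v\}.$$

Apply this to $\xi_N$, conditionally on the other coordinates.

(c) Drop the subscripts $K,N$. Define $\rho$ and $z\ge0$ by $\mathbf P\{X>\rho\}=p=1-\Phi(z)$, so that $\rho\le V+t$. The function $\sqrt X$ is $\sigma_N$-Lipschitz and $\mathbf P\{X\le2V\}\ge1/2$. Therefore $\sqrt\rho\le\sqrt{2V}+\sigma_Nz$.

Define $v\ge0$ by $(\sqrt\rho+\sigma_Nv)^2=\rho+V/4+x$. Then

$$V/4+x\le2\sigma_Nv\sqrt{2V}+s_N(2zv+v^2)\le V/8+17s_N(2zv+v^2).$$

The probability in question is at most $1-\Phi(z+v)\le pe^{-zv-v^2/2}$, which gives the claim. □

Part (b) and the bound $\mathbf P\{\eta_N>0\}\ge1/60$ yield

$$\mathbf P\{\eta_N>s_NL_N/2\}\ge ce^{-L_N/2}.\tag{4.4}$$

Since $s_1=s_Ne^{1-L_N}$, the definition of $U_0$ then gives

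$$U_0(N)\ge s_NL_N/2\qquad\text{whenever }L_N\ge C.\tag{4.5}$$

4.2. *Two bounds for the averaged estimator.* Fix $K\ge1$ and put $g_k=1-h_k$. Then

$$\|\hat\theta-\theta\|^2-\|\tilde\theta(K)-\theta\|^2=S_-+S_+,$$

where

$$S_-=\sum_{k\le K}(g_k^2y_k^2-2g_ky_k\sigma_k\xi_k),\qquad S_+=\sum_{k>K}(h_k^2y_k^2-2h_ky_k\theta_k).$$

LEMMA 3. *For $0<\delta\le1$,*

$$\mathbf ES_-\le\max_{1\le N\le K}\{G_{N,K}-(2-\delta)V_{N,K}\}+Cs_K/\delta.$$

PROOF. On a nonempty interval $I=(n_{j-1},n_j\wedge K]$ we have $g_k=u_j$, and (2.3) gives $u_jY_I\le G_I$. Also, $g_k$ is the measure of $\{u:n(u)<k\}$. Hence

$$S_-\le\int_0^1F(n(u)\wedge K)\,du,\qquad F(N)=(G-2Z-2X)_{N,K}.$$

Put $f(N)=G_{N,K}-(2-\delta)V_{N,K}$, so that $F(N)=f(N)-(2Z+2\eta+\delta V)_{N,K}$. Let $\tau=\delta/272$, and let $J$ maximize $f(N)-\tau T_{N,K}$ over $1\le N\le K$. The index $J$ is deterministic. Fix $u$ and write $\nu=n(u)\wedge K$.

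If $\nu\ge J$, then $f(\nu)\le f(J)-\tau T_{J,\nu}$, and so

$$f(\nu)-2Z_{\nu,K}\le f(J)-2Z_{J,K}+(2Z-\tau T)_{J,\nu}.$$

If $\nu<J$, then $f(\nu)\le f(J)+\tau T_{\nu,J}$, and so $G_{\nu,J}\le(\tau T+2V)_{\nu,J}$. The optimality of $n(u)$ gives $Y_{\nu,J}\le8G_{\nu,J}$. Combining these bounds with $T\le2X+2Y$, we get $T_{\nu,J}\le(4X+64V)_{\nu,J}$. Thus

$$f(\nu)-2Z_{\nu,K}\le f(J)-2Z_{J,K}+(-2Z-\tau T)_{\nu,J}+2\tau(4X+64V)_{\nu,K}.$$

The last term is nonnegative and equals $(8\tau\eta+\delta V/2)_{\nu,K}$. In both cases, therefore,

$$\begin{aligned}F(\nu)\le f(J)-2Z_{J,K}&+\max_{J\le N\le K}(2Z-\tau T)_{J,N}+\max_{N\le J}(-2Z-\tau T)_{N,J}\\&+\max_{N\le K}\big(-(2-8\tau)\eta-\delta V/2\big)_{N,K}.\end{aligned}$$

The right-hand side does not depend on $u$. We have $\mathbf EZ_{J,K}=0$, and by (4.2) each maximum has expectation at most $Cs_K/\delta$. □

LEMMA 4. *Suppose that $G_{K,N}>0$ for all $N>K$, and put $x_N=[X_{K,N}-G_{K,N}]_+$. For any set $\mathcal N$ of indices greater than $K$,*

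$$S_+\le2\sup_{N\in\mathcal N}x_N+6\sum_{N>K,\ N\notin\mathcal N}x_N^{3/2}G_{K,N}^{-1/2}.$$

PROOF. On a nonempty interval $I=(n_{j-1}\vee K,n_j]$ with $1\le j\le r$, we have $h_k=h=1-u_j$, and (2.3) gives $u_jY_I\ge G_I$. This interval contributes at most

$$h\Big(Y_I-G_I-2\sum_{k\in I}y_k\theta_k\Big)=h(X-T-G)_I\le h(X-T/2-G)_I.$$

If $I=(K,n_0]$ is nonempty, then $(X+T)_I\ge Y_I/2\ge4G_I$. This is equivalent to the following bound on its contribution:

$$(X-T)_I\le\tfrac78(X-T/2-G)_I+\tfrac{11}{16}(X-2G)_I.$$

Adding these bounds gives

$$S_+\le\int_{1/8}^1(X-T/2-G)_{K,N(u)\vee K}\,du+\tfrac{11}{16}(X-2G)_{K,n_0\vee K}.$$

Values of $N(u)$ and $n_0$ in $\mathcal N$ contribute at most $2\sup_{\mathcal N}x_N$.

Now fix $N>K$ outside $\mathcal N$ and drop the subscripts. The equality $N(u)=N$ requires $u\ge G/Y$. If the integrand is positive, then $T<2x_N$, so that $\sqrt Y\le\sqrt G+(1+\sqrt2)\sqrt{x_N}$. The set of such $u$ therefore has measure at most

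$$(1-G/Y)_+\le2(1-\sqrt{G/Y})_+\le5\sqrt{x_N/G}.$$

On this set the integrand is at most $x_N$. Finally, $(X-2G)_+\le x_N^{3/2}G^{-1/2}$. □

4.3. *Proof of Theorem 1.* Let $a\ge1$ be a constant, to be chosen at the end. Define

$$p_N=\frac{s_1}{s_NL_N},\qquad q_N=\min\{t\ge0:\mathbf P(\eta_N>t)\le ap_N\},$$

$$D_N=\min\Big\{\max_{M\le N}q_M,\ 32s_NL_N\Big\},\qquad G_N=\tfrac32V_N+D_N.$$

The sequence $D_N$ is nondecreasing. By (4.4), $D_N\ge s_NL_N/2$ once $L_N\ge C_a$. In particular, (2.2) holds.

*Step 1: a tail bound.* We claim that for $K<N$ and $x\ge0$,

$$\mathbf P\{\eta_{K,N}>V_{K,N}/2+D_N+x\}\le C_ap_N\,e^{-c(V_{K,N}+x)/s_N}.\tag{4.6}$$

By (4.2), the left-hand side is at most $\exp\{-(V_{K,N}/4+D_N+x)/(16s_N)\}$. This suffices if $D_N=32s_NL_N$, because $e^{-2L_N}\le p_N$. It also suffices if $60ap_N>1/2$. In the remaining case $D_N\ge q_N$, so Lemma 2(a) gives $\mathbf P\{\eta_{K,N}>D_N\}\le60ap_N\le1/2$, and Lemma 2(c) applies.

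*Step 2: the risk.* Fix $K$ and use Lemma 4 with $\mathcal N=\{N>K:s_N\le128s_K\}$. Since $G_{K,N}\ge\frac32V_{K,N}$, (4.2) gives $\mathbf E\sup_{\mathcal N}x_N\le Cs_K$.

If $s_N>128s_K$, then $D_K\le s_NL_K/4$. This has two consequences. First, $G_{K,N}\ge s_NL_N/C_a$: use $D_N-D_K\ge s_NL_N/4$ when $L_N\ge C_a$, and $G_{K,N}\ge s_N$ otherwise. Second, by Lemma 2(b) and (4.6),

$$\mathbf P\{x_N>x\}\le C_ae^{L_K/4}p_N\,e^{-c(V_{K,N}+x)/s_N}.$$

Integrating in $x$ and using (4.3), we obtain

$$\sum_{N>K,\ N\notin\mathcal N}\frac{\mathbf Ex_N^{3/2}}{G_{K,N}^{1/2}}\le C_as_1e^{L_K/4}\sum_{N>K}L_N^{-3/2}e^{-cV_{K,N}/s_N}\le C_as_1^{3/4}s_K^{1/4}\le s_K+C_as_1.$$

Lemma 3 with $\delta=1/2$ gives $\mathbf ES_-\le D_K+Cs_K$. Altogether,

$$\mathbf E_\theta\|\hat\theta-\theta\|^2\le R(\theta,K)+D_K+A_0s_K+C_as_1,\tag{4.7}$$

where $A_0$ is an absolute constant that *does not depend on $a$*.

*Step 3: the choice of $a$.* Suppose that $L_K\ge\max\{C,2A_0\}$, with $C$ as in (4.5). Then $U=U_0(K)\ge A_0s_K$ and $\mathbf P\{\eta_K>U\}\le s_1/U\le2p_K$. By Lemma 2(a),(b), for every $M\le K$,

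$$\mathbf P\{\eta_M>U-A_0s_K\}\le Ce^{A_0}p_K\le Ce^{A_0}p_M.$$

Choose $a$ to be this constant $Ce^{A_0}$. Then $q_M\le U-A_0s_K$ for all $M\le K$, and so $D_K+A_0s_K\le U_0(K)$.

For every $K$ we also have $D_K+A_0s_K\le(32+A_0)s_KL_K$. This is at most $Cs_1$ for the values of $K$ excluded above. Substituting in (4.7) proves (1.4). □

4.4. *Three lemmas on the Chernoff quantile.*

LEMMA 5. *For $K\ge0$, $0<\delta\le1$, $t>0$ and $w\ge0$,*

$$\mathbf E\sup_{N>K}\Big[\eta_{K,N}-\delta V_{K,N}-(1+\delta)^2Q_{K,N}\big(\log_+(s_N/t)\big)-ws_N\Big]_+\le C\delta^{-3}e^{-\delta w/8}\,t.$$

PROOF. Let $\ell_N=\log_+(s_N/t)$. Let $\lambda^*$ be the minimizer in the definition of $Q_{K,N}(\ell_N)$, with $\lambda^*=0$ if $\ell_N=0$. Round $\max\{\lambda^*,\delta/(4s_N)\}$ down to an integer power $\lambda_N$ of $1+\delta$. Then $\delta/8\le\lambda_Ns_N<1/2$.

The ratio $\psi(\lambda)/\lambda$ increases and is at most $\delta V$ at $\lambda=\delta/(4s_N)$. Therefore

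$$\frac{\psi_{K,N}(\lambda_N)+(1+\delta)\ell_N}{\lambda_N}\le\delta V_{K,N}+(1+\delta)^2Q_{K,N}(\ell_N).$$

Fix a grid point $\lambda$ and put $v=\delta/(8\lambda t)$. For every $N$ with $\lambda_N=\lambda$, the expression in brackets is at most

$$\lambda^{-1}\big[\lambda\eta_{K,N}-\psi_{K,N}(\lambda)-(1+\delta)\log_+v-\delta w/8\big].$$

The process $\exp\{\lambda\eta_{K,N}-\psi_{K,N}(\lambda)\}$ is a mean-one martingale as long as $2\lambda s_N<1$. By the maximal inequality, these $N$ contribute at most

$$(8t/\delta)\,e^{-\delta w/8}\min\{v,v^{-\delta}\}.$$

The sum of $\min\{v,v^{-\delta}\}$ over a geometric grid of ratio $1+\delta$ is at most $C\delta^{-2}$. □

LEMMA 6. *Let $I=(K,N]$, $0<\delta\le1/10$, $L\ge3\delta^{-5}$ and $Q=Q_{K,N}(L)$.*

(a) *If a possibly randomized estimator based on $y_I$ satisfies $\mathbf E_0\|\hat\theta_I\|^2\le2s_Ne^{-L}$, then*

$$\sup_{\theta_I}\mathbf E\|\hat\theta_I-\theta_I\|^2\ge(1-6\delta)Q.$$

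(b) $\mathbf P\{\eta_I\ge(1-\delta)^3Q\}\ge e^{-L}/2$.

PROOF. Let $\lambda$ be the largest number in $(0,(1-\delta)/(2s_N)]$ for which

$$d:=(1-\delta)L-\lambda\psi'(\lambda)+\psi(\lambda)\ge0,$$

and put $\mu^2=2s_Nd$. Either $d=0$ or $2s_N\lambda=1-\delta$, so in both cases $\mu^2=(1-\delta)d/\lambda$.

Take independent $\theta_k\sim\mathcal N(\mu_k,t_ks_k)$ for $k\in I$, where $\mu_k=\mu\mathbf 1(k=N)$ and $1+t_k=(1-2\lambda s_k)^{-1}\le1/\delta$. Denote the joint law by $\mathbf P_1$. The mean energy is

$$m=\mathbf E_1\|\theta_I\|^2=\psi'(\lambda)+\mu^2\ge(1-\delta)\frac{\psi(\lambda)+(1-\delta)L}{\lambda}\ge(1-\delta)^2Q.$$

Let $\Lambda$ be the log-likelihood ratio of $y_I$ under $\mathbf P_1$ against $\theta_I=0$. Under $\mathbf P_1$, its $k$th term has

$$\text{mean }\ \frac{\mu_k^2}{2s_k}+\frac{t_k-\log(1+t_k)}2,\qquad\text{variance }\ \frac{\mu_k^2(1+t_k)}{s_k}+\frac{t_k^2}2.$$

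The means add up to $(1-\delta)L$. Since $t-\log(1+t)\ge t^2/(2+2t)$, each variance is at most $2/\delta$ times the corresponding mean. By Chebyshev's inequality, the event $E=\{\Lambda\le L\}$ has $\mathbf P_1(E^c)\le2/(\delta^3L)\le\delta^2$.

(a) For Gaussian vectors $\mathbf E_1\|\theta_I\|^4\le3m^2$, so $\mathbf E_1\|\theta_I\|^2\mathbf 1_E\ge(1-\sqrt3\,\delta)m$. On the other hand, by (4.1),

$$\mathbf E_1\|\hat\theta_I\|^2\mathbf 1_E\le e^L\,\mathbf E_0\|\hat\theta_I\|^2\le2s_N\le Q/L\le\delta^2m.$$

By the triangle inequality in $L^2$, the Bayes risk is at least $m\big[(1-\sqrt3\,\delta)^{1/2}-\delta\big]^2\ge(1-6\delta)Q$.

(b) Under $\mathbf P_1$, the variable $Y_I-V_I$ has mean $m$. By (4.1), its variance is at most

$$2\Sigma_I/\delta^2+4ms_N/\delta\le6m^2/(\delta^2L).$$

So it exceeds $(1-\delta)m$ with probability at least $3/4$. Intersect this event with $E$ and change the measure back to $\theta_I=0$. □

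LEMMA 7. *If $0<\delta\le1/10$ and $\log(s_N/s_1)\ge3\delta^{-5}$, then $U_0(N)\ge(1-\delta)^3Q_N$. Moreover, $U_0(N)=Q_N+o(V_N+Q_N)$ as $N\to\infty$.*

PROOF. Put $L=\log(s_N/s_1)$ and $t=(1-\delta)^3Q_N$, so that $t\ge s_NL$. Lemma 6(b) gives $\mathbf E\,\eta_N\mathbf 1(\eta_N\ge t)\ge s_1L/2>s_1$, which proves the first claim. If $s_N\to\infty$, this gives the asymptotic lower bound. If $s_N$ is bounded, that bound follows from $Q_N=o(V_N)$.

For the upper bound, note that $w=\delta(V_N+Q_N)/s_N\to\infty$ by (4.1). Put $b_N=\delta V_N+(1+\delta)^2Q_N+ws_N$. Lemma 5 with $K=0$ and $t=s_1$ gives

$$\mathbf E\,\eta_N\mathbf 1\{\eta_N\ge(1+\delta)b_N\}\le(1+1/\delta)\,\mathbf E(\eta_N-b_N)_+\to0.$$

Hence $U_0(N)\le(1+\delta)b_N$ for large $N$, and $\delta$ is arbitrary. □

4.5. *Proofs of Theorems 2 and 3.*

PROOF OF THEOREM 2. (a) Put $\delta=\epsilon/16$, $H_N=V_N+\Delta_N$ and

$$G_N=(2-\delta)V_N+(1-2\delta)\Delta_N.$$

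Condition (2.2) follows from (1.5) with $K=1$ and (4.1). Since $H_N\to\infty$ and $B_N$ is nonincreasing, it suffices to prove the bound for those $K$ with $H_K\le H_N$ for all $N>K$.

For such $K$, Lemma 3 gives

$$\mathbf ES_-\le(1-2\delta)\Delta_K+Cs_K/\delta\le(1-\delta)\Delta_K.$$

Also $G_{K,N}-V_{K,N}=\delta V_{K,N}+(1-2\delta)(H_N-H_K)$, and Lemma 4 gives $S_+\le2\sup_Nx_N$.

By (4.2), the indices with $s_N\le\delta^2\Delta_K/32$ contribute at most $\delta\Delta_K/8$ to $\mathbf E\sup_N x_N$. For the other indices, $\Delta_N\ge As_N\ge\Delta_K/\delta$. With $W=V_{K,N}+\Delta_N$, condition (1.5) then gives

$$(1-2\delta)(H_N-H_K)\ge(1-4\delta)W+\delta W\ge(1+\delta)^2Q_{K,N}\big(\log_+(s_N/\Delta_K)\big)+\delta As_N.$$

By Lemma 5, these indices contribute at most $C\delta^{-3}e^{-\delta^2A/8}\Delta_K\le\delta\Delta_K/8$. Thus $\mathbf E(S_-+S_+)\le\Delta_K$.

(b) Fix $I=(K,N]$. Set $\theta_k=0$ for $k>N$, and give $\theta_1,\ldots,\theta_K$ independent $\mathcal N(0,v)$ priors. Whatever $\theta_I$ is, the first $K$ coordinates contribute at least $V_K-o(1)$ to the average risk as $v\to\infty$. The data outside $I$ act as an independent randomization. Applying the oracle inequality at $K$ and at $N$, we get

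$$\mathbf E_0\|\hat\theta_I\|^2\le\Delta_K+o(1),\qquad\sup_{\theta_I}\mathbf E\|\hat\theta_I-\theta_I\|^2\le W+o(1),\tag{4.8}$$

where again $W=V_{K,N}+\Delta_N$.

Let $L=\log_+(s_N/\Delta_K)$, and suppose that $W<(1-\epsilon)Q_{K,N}(L)$. By (4.1), $W<W/2+4s_NL$, so $L>A/8$. Lemma 6(a) with $\delta=\epsilon/10$ now contradicts (4.8). □

PROOF OF THEOREM 3. (a) Put $\pi_N=(1+\alpha)M_N$, $G_N=V_N+\pi_N$ and $G_N'=G_N-\alpha M_N/2$. Condition (2.2) holds by (4.5). Apply Lemma 5 with $K=w=0$, $\delta=c\alpha$ and $t=s_1\exp(3\delta^{-5})$. Together with the first part of Lemma 7, it gives

$$\mathbf E\sup_N(X_N-G_N')_+\le C_\alpha s_1.\tag{4.9}$$

It suffices to prove the bound with $1+C\gamma$ in place of $1+\gamma$, for $\gamma\le\alpha/48$. Let $K$ minimize $B_N+\pi_N$, let $\rho$ be the minimum, and put $\mathcal N=\{N:\pi_N\le\rho/\gamma^2\}$. By (4.5), $s_N\le\gamma^4M_N+C_\gamma s_1$ for all $N$. Hence

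$$\bar s=\max_{N\in\mathcal N}s_N\le\gamma^2\rho+C_\gamma s_1.$$

The bandwidth $\hat N$ minimizes $\Gamma_N=B_N+\pi_N-\eta_N-2Z_N$, and the loss of $\tilde\theta(N)$ is $B_N+V_N+\eta_N$.

Suppose first that $N=\hat N\in\mathcal N$. Add $(1+\gamma)(\Gamma_K-\Gamma_N)\ge0$ to the loss. Using $V_N\le\pi_N$, $V_K\le\rho$ and $|B_N-B_K|\le B_N+\rho$, we bound the loss by

$$(1+3\gamma)\rho+\big[3|\eta_N|-\gamma V_N\big]+\big[2|\eta_K|-\gamma V_K\big]+\big[4|Z_N-Z_K|-\gamma|B_N-B_K|\big].$$

By (4.2), the maxima over $\mathcal N$ of the positive parts of the brackets have expectation at most $C\bar s/\gamma\le C\gamma\rho+C_\gamma s_1$.

Suppose next that $N=\hat N\notin\mathcal N$. Then $G_K\le2\rho<2\gamma^2G_N$, so

$$Y_N-Y_K\ge G_N-G_K\ge(1-2\gamma^2)G_N>0.$$

Thus $N>K$ and $T_{K,N}\le\rho\le\gamma^2G_N$. The triangle inequality gives $X_N\ge(1-4\gamma)G_N$. Since $G_N'\le(1-\alpha/6)G_N$, it follows that $G_N'\le(1-\alpha/12)X_N$. The loss is therefore at most $\rho+(12/\alpha)(X_N-G_N')$, and (4.9) completes the proof.

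(b) The supremum is at least $V_N$, the minimax risk on $\mathbb R^N$. By Lemma 7, $M_N\sim\max\{V_N,Q_N\}$. If $s_N$ is bounded, then $Q_N=o(V_N)$ and we are done.

Otherwise put $t=\max\{s_1,\mathbf E_0\|\hat\theta\|^2\}$ and $L=\log(s_N/t)$, which tends to infinity. Lemma 6(a) with $K=0$ bounds the supremum from below by $(1-o(1))Q_{0,N}(L)$. By concavity, $Q_{0,N}(L)\ge Q_NL/\log(s_N/s_1)=(1-o(1))Q_N$. □

4.6. *Proofs of Corollary 1 and Proposition 1.*

PROOF OF COROLLARY 1. Use (4.8) with $K=N-1$. The likelihood ratio of $\theta_N=2\sigma_N$ against $\theta_N=0$ has second moment $e^4$ under the latter. So under $\theta_N=2\sigma_N$ we have $|\mathbf E\hat\theta_N|\le e^2\sqrt{\Delta_{N-1}}+o(1)$. Hence

$$2\sigma_N\le e^2\sqrt{\Delta_{N-1}}+\sqrt{s_N+\Delta_N}.$$

The Cauchy–Schwarz inequality gives $s_N\le(1+e^4)(\Delta_{N-1}+\Delta_N)$, which proves the first claim.

For the converse, choose $\epsilon$ and $N_0$ such that $(1+\epsilon)Q_N\le(1-\epsilon)V_N$ for $N>N_0$. Take $A'=\max\{A,\,C_0/\epsilon,\,s_{N_0}/s_1\}$, with $A$ from Theorem 2. If $s_N\le A's_K$, the right-hand side of (1.5) vanishes. Otherwise $N>N_0$ and $V_K\le\epsilon V_N$, so $V_{K,N}\ge(1+\epsilon)Q_N$. In both cases (1.5) holds with $\varkappa=1+\epsilon$. □

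PROOF OF PROPOSITION 1. Under the prior $\theta_k\sim\mathcal N(0,(1+\tau)s_k)$, including coordinate $k$ changes the posterior expected loss by $-\tau y_k^2/(2+\tau)$. If $\theta_k=0$, the change is $y_k^2\ge0$.

(a) Let $\mathbf P_\pm$ correspond to $\tau=\pm\delta$ for $2\le k\le N$, with the other coordinates equal to zero, where $\delta^2=\log N/(8N)$. Comparison with $\tilde\theta(1)$ and $\tilde\theta(N)$ gives

$$\delta\,\mathbf E_-Y_{1,\hat N\wedge N}\le2\Delta_1,\qquad\delta\,\mathbf E_+Y_{\hat N\wedge N,N}\le3\Delta_N.$$

Under $\mathbf P_+$, the log-likelihood ratio $\Lambda$ of the data has mean at most $N\delta^2$ and variance at most $2N\delta^2$. So $E=\{\Lambda\le\frac14\log N\}$ has $\mathbf P_+(E)\to1$, and

$$2N^{1/4}\Delta_1+3\Delta_N\ge\delta\,\mathbf E_+Y_{1,N}\mathbf 1_E\ge(2-o(1))\,\delta V_{1,N}\asymp s_N\sqrt{N\log N}.$$

The first term on the left is negligible.

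(b) Fix $\delta\in(0,1/2)$ and put $L=\log(s_N/s_1)$. Let $\mathbf P_-$ correspond to $\tau=-\delta$ on coordinate $N$, with all the others zero. Comparison with $\tilde\theta(1)$ gives $\delta\,\mathbf E_-y_N^2\mathbf 1(\hat N\ge N)\le2\Delta_1$.

Now let $\theta$ have the single nonzero coordinate $\theta_N$, with $\theta_N^2=4(1-2\delta)s_NL$. The event $E=\{s_N\le y_N^2\le4(1-\delta)s_NL\}$ has $\mathbf P_\theta(E)\to1$. On $E$, the likelihood ratio of $\mathbf P_\theta$ to $\mathbf P_-$ is at most

$$\sqrt2\,(s_N/s_1)^{2(1-\delta)/(2-\delta)}=o(s_N).$$

Since $\mathbf P_-(E\cap\{\hat N\ge N\})\le2\Delta_1/(\delta s_N)$, we get $\mathbf P_\theta\{\hat N\ge N\}\to0$. Consequently $V_N+\Delta_N\ge(1-o(1))\theta_N^2$. As $V_N=O(s_N)$, $U_0(N)\sim2s_NL$ and $\delta$ is arbitrary, the claim follows. □
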